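# Dynamic Approximate Shortest Paths from a Static Family of Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $m^{o(1)}$-approximate distances can be maintained deterministically under $m$ edge insertions and deletions, with total time $m^{1+o(1)}$ and polylogarithmic query time. We precompute a family of short cycles. When an edge is deleted, we copy what survives of the cycles through it into a small graph, on which we recurse. A parity argument shows that the small graph approximates the relevant distances. The only subroutines are Dijkstra's algorithm, depth-first search, sorting and dictionaries.

## 1. Introduction

A distance oracle for $G$ has *stretch* $\alpha$ if it answers every query $(u,v)$ with a value between $\operatorname{dist}_G(u,v)$ and $\alpha\operatorname{dist}_G(u,v)$.

**Theorem 1.** Let $G$ be an undirected graph that has at most $m$ initial edges and undergoes at most $m$ edge insertions and deletions. Let all lengths be integers in $[1,m^{O(1)}]$. There is a deterministic distance oracle for $G$ with query time $\log^{O(1)}m$ and either of the following guarantees.

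* **(a)** The stretch is $\gamma$ and the total preprocessing and update time is $m\gamma$, where
$$\gamma=\exp\!\big(O(\log^{3/4}m\,(\log\log m)^{1/4})\big)=m^{o(1)}.$$
* **(b)** For any fixed $\varepsilon\in(0,1/2]$, the stretch is $(1/\varepsilon)^{O(1/\varepsilon^3)}$ and the total time is $O_\varepsilon(m^{1+\varepsilon})$.

Part (a) implies the main theorem of Kyng, Meierhans and Zöcklein [KMZ, Theorem 1.1]. Part (b) follows from the same proof with different parameters.

### Previous results

The following deterministic fully dynamic oracles are known for $n$-vertex graphs with polynomially bounded lengths.

| Authors | Stretch | Time per update |
|---|---|---|
| Chuzhoy, Zhang [CZ] | $(\log\log n)^{2^{O(1/\varepsilon^3)}}$ | $n^{O(\varepsilon)}$, amortized |
| Kyng, Meierhans, Probst Gutenberg [KMP] | $e^{O(\log^{6/7}m\log\log m)}$ | $e^{O(\log^{20/21}m\log\log m)}$, worst case |
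| Haeupler, Long, Saranurak [HLS] | $2^{\operatorname{poly}(1/\varepsilon)}$ | $n^{O(\varepsilon)}$, worst case |
| Kyng, Meierhans, Zöcklein [KMZ] | $m^{o(1)}$ | $m^{o(1)}$, amortized |

To our knowledge, the simplest proof so far is that of [KMZ]. It imports the dynamic vertex sparsifier of [KMP], which rests on low-stretch spanning trees, dynamic core graphs and multiplicative weights. It then builds a dynamic spanner under vertex splits by patching and batching, and controls degrees with a potential function. Finally, it bootstraps the spanner and the oracle from each other.

### What is new

Our proof uses none of these components and no expanders. We prove every lemma that we use. There are two new steps.

1. Lemma 4 constructs short cycles in almost-linear time, such that each edge lies on few of them and each fundamental cycle is a sum of few of them modulo 2.
2. Lemma 6 shows that the cycles hit by deletions, together with a few tree paths, contain short replacement paths. The algorithm therefore never searches for a replacement path or repairs an embedding.

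The proof also gives smaller subpolynomial factors than [KMP] and [KMZ]. As in [KMZ], the update time is amortized. We do not claim the worst-case bounds of [KMP, HLS].

### Ideas taken from elsewhere

Lemma 2 is the classical sparse cover [AP, ABCP], and the index tree in Lemma 3 is Fenwick's [F]. Splitting a tree into blocks and joining edges recursively through tree paths comes from Parter and Yogev's cycle covers [PY1, PY2]. We need the stronger conclusion that the cycles generate every fundamental cycle with few summands.

Low-congestion cycle bases appear in [FH]. Long, Pettie and Saranurak [LPS], building on [DP], construct them in polynomial time and use them for connectivity labels under edge failures.

Our pivots and the proof of Lemma 7 follow [TZ, ASZ]. Recursing on a sparsifier for the updated vertices, with periodic rebuilding, is standard [CGHPS, FGNS].

## 2. Conventions and two standard tools

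The construction has two integer parameters: a base $2\le a\le m$ and a number of rounds $d\ge1$. Put $q=1+\lceil\log_a m\rceil$. The notation $\tilde O(\cdot)$ hides factors $(a\log m)^{O(1)}$. **For Theorem 1(a), take $a=2$.** Then $q=O(\log m)$ and $\tilde O$ has its usual meaning.

Parallel edges are allowed. Loops and isolated vertices of the input are not stored. All graphs below have $m^{O(1)}$ edges, receive $m^{O(1)}$ updates, and have positive integer lengths of $O(\log^2m)$ bits. Dictionaries are balanced search trees.

We write $\ell(P)$ for the length of a walk $P$, and $T[x,y]$ for the path from $x$ to $y$ in a tree $T$. The *depth* of a tree counts edges and ignores lengths.

In a sum, a walk stands for the set of edges it traverses an odd number of times, and $+$ is symmetric difference. In particular, a closed walk in a tree equals $0$.

### Sparse covers

**Lemma 2.** Given a graph $G$ with $M$ edges and a number $D\ge1$, we can compute in time $\tilde O(M)$ a family of vertex sets, called *clusters*, with the following properties.

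* Each cluster $C$ is the vertex set of a tree $T_C\subseteq G$ whose paths have length at most $cqD$, for a constant $c\ge1$.
* Each vertex lies in $\tilde O(1)$ clusters.
* Each vertex $u$ is assigned a cluster $C(u,D)$ containing all vertices within distance $D$ of $u$.

*Proof.* We work in passes. At the start of a pass, let $R=V(G)$ and let $A$ be the set of unassigned vertices. While $A\ne\emptyset$, pick $v\in A$, and let $N_j$ be the ball of radius $jD$ around $v$ in $G[R]$. Find the least even $j\ge0$ with
$$|N_{j+2}\cap A|\le a\,|N_j\cap A|\qquad\text{and}\qquad \operatorname{vol}(N_{j+2})\le a\operatorname{vol}(N_j),$$
where $\operatorname{vol}$ is the sum of degrees in $G$. Each failure multiplies $|N_j\cap A|\operatorname{vol}(N_j)\in[1,4M^2]$ by more than $a$, so $j=O(q)$.

Make $N_{j+1}$ a cluster, with its shortest-path tree from $v$, and assign it to the vertices of $N_j\cap A$. Then remove $N_{j+1}$ from $R$ and $N_{j+2}$ from $A$.

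Throughout the pass, the radius-$D$ ball in $G$ of each $u\in A$ lies in $R$. Indeed, if this holds before a step, then that ball misses $N_{j+1}$ whenever $u\notin N_{j+2}$. The ball lies inside $N_{j+1}$ whenever $u\in N_j$, so the assignments are correct.

The clusters of one pass are disjoint. With Dijkstra's algorithm a step costs $\tilde O(\operatorname{vol}(N_{j+2}))=\tilde O(\operatorname{vol}(N_j))$, so a pass costs $\tilde O(M)$. Each pass assigns at least a $1/a$ fraction of the unassigned vertices, so there are $O(a\log m)$ passes. ∎

### Linking vertices of a tree

For an integer $j>0$, let $j^-$ be $j$ with its lowest nonzero base-$a$ digit set to zero. For $h\le m^{O(1)}$, making $j^-$ the parent of $j$ defines the *index tree* on $\{0,\dots,h\}$. It has root $0$, depth $O(q)$ and degrees $O(aq)$.

Identify the vertices of a rooted tree $T$ with their depth-first preorder numbers $0,1,2,\dots$. The vertices below an edge $f$ form an interval $[y,z]$. Call $y-\frac12$ and $z+\frac12$ the two *gaps* of $f$. Then
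$$f\in T[x,x']\quad\Longrightarrow\quad\text{a gap of $f$ lies between $x$ and $x'$.}\tag{1}$$

**Lemma 3.** Let $x_0\le x_1\le\dots\le x_h$ be vertices of $T$, where $h\le m^{O(1)}$. Each edge of $T$ lies on $O(aq)$ of the paths $T[x_{j^-},x_j]$, $1\le j\le h$.

*Proof.* By (1), it suffices to fix a gap $g$ and count the indices $j$ with $x_{j^-}<g<x_j$. Such an index satisfies $j^-\le i<j$, where $i$ is the last index with $x_i<g$. Hence $j$ agrees with $i$ in all positions above the lowest nonzero digit of $j$. So $j$ is determined by the position and value of that digit. ∎

## 3. The cycles

The fundamental cycles of a shallow tree are short, but one tree edge may lie on all of them. The next lemma replaces them with cycles that are spread out. Edge lengths play no role in it.

**Lemma 4.** Let $K$ be a graph with $M$ edges, and let $B$ be a rooted spanning tree of depth $O(q)$. In time $\tilde O(d\,2^dM)$ we can compute a list $\mathcal Z$ of closed walks in $K$ such that:

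1. each walk has $O(2^dq)$ edges;
2. each edge lies on at most $m^{O(1/d)}(aq)^{O(d)}$ walks;
3. for each edge $e=uv$ of $K$, the set $e+B[u,v]$ is a sum of at most $q^{O(d)}$ walks of $\mathcal Z$.

*Proof.* Number the $n$ vertices in preorder of $B$, and let $b=\lceil n^{1/d}\rceil$. For $0\le i\le d$, partition the vertices $x$ into *$i$-blocks* according to the value of $\lfloor x/b^{d-i}\rfloor$. Blocks are intervals. There is one $0$-block, each $i$-block splits into at most $b$ blocks of the next level, and the $d$-blocks are single vertices.

For a walk $W$ from $x$ to $y$, its *closure* $\overline W$ is $W$ followed by $B[y,x]$.

We construct lists $\mathcal W_0,\dots,\mathcal W_d$ of walks, such that each walk of $\mathcal W_i$ starts and ends in the same $i$-block. The list $\mathcal W_0$ consists of the edges of $K$, oriented arbitrarily.

In round $i=0,\dots,d-1$, group the walks of $\mathcal W_i$ by the $(i+1)$-block in which they end. Sort each group $W_0,\dots,W_h$ by starting vertex, $x_0\le\dots\le x_h$, and do the following.

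* Put $\overline{W_0}$ into $\mathcal Z$.
* For each $j\ge1$, put into $\mathcal W_{i+1}$ the walk $W_j'$ that follows $W_{j^-}$ backwards, then $B[x_{j^-},x_j]$, then $W_j$.

Both ends of $W_j'$ lie in the group's $(i+1)$-block, as required. After the last round, the walks of $\mathcal W_d$ are closed. Put them into $\mathcal Z$ as well.

*Property 1 and running time.* Each new walk consists of at most two walks of $\mathcal W_i$ and $O(q)$ tree edges. So every walk has $O(2^dq)$ edges. Each round sorts and creates at most $M$ walks.

*Property 2.* Suppose that the walks of $\mathcal W_i$ traverse each edge at most $\mu_i$ times in total, with $\mu_0=1$. The index tree has degrees $O(aq)$, so round $i$ uses each of these walks $O(aq)$ times.

The round also adds tree paths. All paths added for one group have their ends in a single $i$-block. By (1), they can use a tree edge $f$ only if a gap of $f$ lies inside that block. This holds for at most two $i$-blocks, hence for at most $2b$ groups. By Lemma 3, each such group adds $O(aq)$ traversals of $f$, counting also the path that closes $W_0$.

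Thus the walks created in round $i$ traverse each edge at most $\mu_{i+1}=O(aq)(\mu_i+b)$ times. The sum over all rounds is at most $b\,(aq)^{O(d)}$.

*Property 3.* In the sum $\overline{W_j'}+\overline{W_j}+\overline{W_{j^-}}$, the walks $W_j$ and $W_{j^-}$ each occur twice and cancel. What remains is a closed walk in $B$, which is $0$. Therefore
$$\overline{W_j}=\overline{W_j'}+\overline{W_{j^-}}.$$
Iterating up the index tree writes $\overline{W_j}$ as $\overline{W_0}\in\mathcal Z$ plus the closures of $O(q)$ walks of $\mathcal W_{i+1}$. The walks of $\mathcal W_d$ are their own closures and lie in $\mathcal Z$. Expanding through all $d$ rounds writes $\overline e=e+B[u,v]$ as a sum of at most $q^{O(d)}$ walks of $\mathcal Z$. ∎

## 4. Reduction to a small graph

**Proposition 5.** There are $\rho=m^{O(1/d)}(a\log m)^{O(d)}$ and $\beta=q^{O(d)}$ for which the following holds. Let $G$ be a dynamic graph that always has at most $M$ edges, each of length at most $L$. After preprocessing in time $\rho M$, we can maintain an initially empty graph $H$, with lengths at most $ML$, such that:

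* each update to $G$ takes time at most $\rho$ and causes at most $\rho$ edge updates to $H$;
* a query on $G$ can be answered with stretch $\alpha\beta$ using time $\log^{O(1)}m$ and at most one query of stretch $\alpha$ on $H$.

The rest of this section proves the proposition.

### Preprocessing

Let $G_0$ be the initial graph. The *scales* are $1,2,4,\dots$, up to the first power of two that is at least $2M^2L$. Apply Lemma 2 to $G_0$ at every scale. Each vertex lies in $\tilde O(1)$ clusters in total.

For each cluster $C$, number its vertices in preorder of $T_C$. For each vertex $j>0$, create a *shortcut* edge between $j^-$ and $j$. It *represents* the path $T_C[j^-,j]$ and has the same length. These shortcuts form a spanning tree $B_C$ of $C$ of depth $O(q)$. If $C$ has scale $D$, then
$$\text{every path in $B_C$ has $O(q)$ edges and length $O(q^2D)$.}\tag{2}$$

Let $G^+$ be $G_0$ together with all shortcuts. An edge of $G_0$ represents itself. No simple path in $G^+$ or in $G$ is longer than the largest scale. By Lemma 3, each edge of $G_0$ lies on $\tilde O(1)$ represented paths, so we can list all these paths in time $\tilde O(M)$.

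For a cluster $C$ of scale $D$, let $K_C$ consist of the edges of $G^+$ that have both ends in $C$ and length at most $cqD$. It contains $B_C$. Apply Lemma 4 to $K_C$ and $B_C$, obtaining a list $\mathcal Z_C$.

Each edge of $G^+$ belongs to $\tilde O(1)$ graphs $K_C$, which we find by scanning the clusters of one endpoint. For each edge, we store the represented paths and the closed walks that contain it. Preprocessing takes time at most $\rho M$.

### Updates

From now on, $G$ denotes the current graph. An edge of $G^+$ becomes *dead* when an edge on the path it represents is deleted. Until then it is *live*. An inserted edge is always treated as new and is not part of $G^+$.

A vertex becomes a *terminal*, permanently, when it is an endpoint of a dead edge or of an inserted edge. Each cluster that contains a terminal stores one. The other clusters are *clean*.

We *select* edges of $G^+$ by two rules.

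> **Rule 1.** When $s$ becomes a terminal, select the path from $s$ to the root of $B_C$, for every cluster $C\ni s$.
>
> **Rule 2.** When an edge dies, select all edges of all walks that contain it, in every list $\mathcal Z_C$.
>
> **The graph $H$** consists of the selected edges that are live and the inserted edges that are still in $G$.

An update kills $\tilde O(1)$ edges and creates $\tilde O(1)$ terminals. Rule 1 selects $\tilde O(1)$ edges per terminal. By properties 1 and 2 of Lemma 4, Rule 2 selects $m^{O(1/d)}(a\log m)^{O(d)}$ edges per dead edge. All of these are read off the stored lists. This proves the first claim of Proposition 5.

Every edge of $H$ stands for a path of the same length in $G$, so $\operatorname{dist}_H\ge\operatorname{dist}_G$. We now prove an approximate converse for terminals.

### Paths with few edges

**Lemma 6.** If terminals $s,t$ are joined by a walk $P$ of $O(q)$ live edges of $G^+$, then $\operatorname{dist}_H(s,t)\le q^{O(d)}\ell(P)$.

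*Proof.* We may assume that $s\ne t$ and that $P$ is a simple path. Take the scale $D$ with $\ell(P)\le D<2\ell(P)$, and let $C=C(s,D)$. Every vertex of $P$ is within $G_0$-distance $D$ of $s$, and every edge of $P$ has length at most $D$. Hence $P\subseteq K_C$.

Summing property 3 of Lemma 4 over the edges of $P$ gives
$$P+B_C[s,t]=Z_1+\dots+Z_h,\qquad Z_i\in\mathcal Z_C,\quad h\le q^{O(d)}.$$
Let $I$ be the set of indices $i$ for which the walk $Z_i$ contains a dead edge. Rearranging, we get two expressions for one edge set:
$$X\;=\;B_C[s,t]+\sum_{i\in I}Z_i\;=\;P+\sum_{i\notin I}Z_i.$$
The first expression uses only selected edges, by Rules 1 and 2. The second uses only live edges. Therefore $X\subseteq H$.

Since the $Z_i$ are closed, the vertices of odd degree in $X$ are exactly $s$ and $t$. So $X$ contains a path from $s$ to $t$. Finally, $X$ has at most $O(q)+h\cdot O(2^dq)\le q^{O(d)}$ edges, each of length at most $cqD$. ∎

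### Pivots

For a terminal $u$, put $r(u)=0$ and $p(u)=u$. For any other vertex $u$ of $G_0$, let $r(u)$ be the least scale $D$ for which $C(u,D)$ is not clean, or $\infty$ if there is none.

If $0<r(u)<\infty$, let $C=C(u,r(u))$ and follow $B_C$ from $u$ towards the terminal stored by $C$. The first terminal reached is the *pivot* $p(u)$.

We use two facts.

* **(P1)** If $r(u)<\infty$, then $u$ is joined to $p(u)$ by a path of $O(q)$ live edges and length $O(q^2r(u))$.
* **(P2)** If $\delta=\operatorname{dist}_{G_0}(u,v)<r(u)/2$, then $v$ is not a terminal, and $u$ is joined to $v$ by a path of $O(q)$ live edges and length $O(q^2\delta)$.

Every edge of $G^+$ with a non-terminal endpoint is live, so (P1) follows from (2). In (P2) we have $r(u)>0$, so $u$ is not a terminal. This settles the case $v=u$. If $v\ne u$, take the scale $D$ with $\delta\le D<2\delta<r(u)$. Then $C=C(u,D)$ is clean and contains $v$, and by (2) the path $B_C[u,v]$ is as required.

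### Arbitrary paths

**Lemma 7.** For all terminals $s,t$, we have $\operatorname{dist}_H(s,t)\le q^{O(d)}\operatorname{dist}_G(s,t)$.

*Proof.* Take a shortest path from $s$ to $t$ in $G$. Its inserted edges lie in $H$, and their endpoints are terminals. So it suffices to treat a path $P$ from $s$ to $t$ that consists of live edges of $G_0$.

Put $x_0=s$. While $x_i\ne t$, let $x_{i+1}$ be the first vertex after $x_i$ on $P$ whose distance $\ell_i$ from $x_i$ along $P$ is at least $r(x_i)/2$. Such a vertex exists, because the terminal $t$ qualifies by (P2). Thus $r(x_i)\le2\ell_i$ whenever $x_i\neq t$, while $r(t)=0$.

Let $y$ be the vertex just before $x_{i+1}$ on $P$. Either $y=x_i$, or (P2) applies to $x_i$ and $y$. Using (P1) at both ends, we obtain a walk
$$p(x_i)\leadsto x_i\leadsto y\to x_{i+1}\leadsto p(x_{i+1})$$
with $O(q)$ live edges and length $O(q^2)\,(r(x_i)+\ell_i+r(x_{i+1}))$.

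These lengths sum to $O(q^2)\,\ell(P)$. Apply Lemma 6 to each walk, and use $p(s)=s$ and $p(t)=t$. ∎

### Queries

Consider a query $(u,v)$. If $u=v$, return $0$. Otherwise, if one of the two is neither a terminal nor a vertex of $G_0$, then it is isolated and we return $\infty$.

In the remaining case, name the vertices so that $r(u)\ge r(v)$. Return the least of the following candidates, or $\infty$ if there is none.

1. The length of $B_C[u,v]$, for each scale $D$ such that $C=C(u,D)$ is clean and contains $v$.
2. If $r(u)<\infty$, the lengths of the two paths given by (P1) for $u$ and $v$, plus the answer to the query $(p(u),p(v))$ on $H$.

We inspect $O(\log^2m)$ clusters and follow $O(q)=O(\log m)$ parent pointers in each. So the time is $\log^{O(1)}m$ for every base $a$, apart from the query on $H$.

Every candidate is at least $\delta=\operatorname{dist}_G(u,v)$. For the upper bound, assume $\delta<\infty$.

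*Case $\delta<r(u)/2$.* A shortest path from $u$ to $v$ has no inserted edge. Otherwise its part before the first such edge would be a path in $G_0$ from $u$ to a terminal, contradicting (P2). Hence $\operatorname{dist}_{G_0}(u,v)\le\delta$. The path constructed for (P2) is then a candidate of the first kind, with length $O(q^2\delta)$.

*Case $r(v)\le r(u)\le2\delta$.* Both paths given by (P1) have length $O(q^2\delta)$, so $\operatorname{dist}_G(p(u),p(v))=O(q^2\delta)$. By Lemma 7, the second candidate is at most $\alpha\,q^{O(d)}\delta$.

This proves Proposition 5. ∎

## 5. Proof of Theorem 1

Treat the initial edges as insertions, so that $G$ starts empty and receives at most $2m$ updates. Fix an integer $2\le k\le\log_2m$, and put $\kappa=\lceil(2m)^{1/k}\rceil$. Then $2m\le\kappa^k\le2^{k+1}m$.

For $j=0,\dots,k$, we build an oracle $\mathcal O_j$ for an initially empty graph that receives at most $\kappa^j$ updates. The oracle $\mathcal O_0$ stores at most one edge and answers exactly.

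For $j\ge1$, the oracle $\mathcal O_j$ works in phases. A phase begins by applying Proposition 5 to the current graph, with $M=\kappa^j$, and starting a fresh copy of $\mathcal O_{j-1}$ on the empty graph $H$. It then handles $\lfloor\kappa^{j-1}/\rho\rfloor$ updates, so $H$ receives at most $\kappa^{j-1}$ updates. The next update is applied directly to the graph, and a new phase begins. Queries are answered as in Proposition 5.

We run $\mathcal O_k$ on $G$. Each level multiplies the largest length by at most $\kappa^k=m^{O(1)}$. So all lengths have $O(\log^2m)$ bits, and the conventions of Section 2 hold uniformly at all levels.

By induction, $\mathcal O_k$ has stretch $\beta^k$ and query time $k\log^{O(1)}m=\log^{O(1)}m$.

Let $\tau_j$ be the total time of $\mathcal O_j$, excluding queries. It has at most $1+\kappa\rho\le2\kappa\rho$ phases, so
$$\tau_j\le2\kappa\rho\,\big(O(\rho\kappa^j)+\tau_{j-1}\big),\qquad\text{that is,}\qquad\frac{\tau_j}{\kappa^j}\le O(\kappa\rho^2)+2\rho\,\frac{\tau_{j-1}}{\kappa^{j-1}}.$$
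Hence $\tau_k\le\kappa^{k+1}\rho^{O(k)}$. Setting $d=k^2$ gives
$$\text{stretch }\ q^{O(k^3)}\qquad\text{and}\qquad\text{total time }\ m^{1+O(1/k)}(a\log m)^{O(k^3)}.$$

For part (a), take $a=2$ and $k=\lceil(\log m/\log\log m)^{1/4}\rceil$. Both $(\log m)/k$ and $k^3\log\log m$ are then $O(\log^{3/4}m\,(\log\log m)^{1/4})$.

For part (b), take $k=\Theta(1/\varepsilon)$ with a sufficiently large constant, and $a=\lceil m^{1/k^4}\rceil$. Then $q\le k^4+1$, so the stretch is $k^{O(k^3)}$. The total time is $m^{1+O(1/k)}(\log m)^{O(k^3)}=O_\varepsilon(m^{1+\varepsilon})$. ∎
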